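\documentclass[11pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[ruled]{algorithm2e}

\newcommand{\E}{\mathbf{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\renewcommand{\paragraph}[1]{\medskip \noindent {\bf{#1}}}

\begin{document}

\title{Semi-streaming Sparsification by Spanning Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahn and Guha showed that one pass over the edges of a graph suffices to
preserve all of its cuts within a factor $1\pm\epsilon$, while storing
$O(n\log m\log\frac mn/\epsilon^2)$ edges. The proofs of this bound that we
know of rest on Karger's cut counting theorem or on matrix concentration. We
give a short proof that uses neither. The algorithm keeps a list of forests
with doubling weights, and offers each edge to the first forest in which it
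closes no cycle. The analysis is one scalar Chernoff bound and a union bound
over the subsets of a forest. Combined with the classical tree packing
theorem, the same lemma also proves the theorem for the original algorithm of
Ahn and Guha, with their parameters.
\end{abstract}

\section{Introduction}

A sparsifier of a graph is a small weighted subgraph in which every cut has
nearly its original value. Bencz\'ur and Karger~\cite{BK96} constructed
sparsifiers by sampling each edge with probability inversely proportional to
its strong connectivity. In the semi-streaming model~\cite{FKMSZ05} the edges
arrive one at a time and the memory is nearly linear in the number of vertices,
so these probabilities are not available. Ahn and Guha~\cite{AG09} overcame
this by measuring connectivity in the sample collected so far. Their analysis
redoes the Bencz\'ur--Karger argument for dependent samples, and relies on
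Karger's bound on the number of small cuts~\cite{Karger93}.

Several other routes to a one pass sparsifier are now known. Merge-and-reduce
(see~\cite{McGregor14}) and refinement sampling~\cite{GKK10} use an offline
sparsification theorem as a black box, and lose logarithmic factors. The
shortest proof of the Ahn--Guha bound that we are aware of is that of Cohen,
Musco and Pachocki~\cite{CMP16}, who sample by effective resistance. It obtains
the error bound from the matrix Freedman inequality~\cite{Tropp11}, which
depends on Lieb's concavity theorem, and the space bound from a determinant
potential. Goranci et al.~\cite{GKPZZ26} recently extended that inequality to
handle adaptively chosen streams. These spectral methods preserve more than
cuts, and they need less space if stored edges may be
discarded~\cite{KPPS17,CWXZ25}. Our concern here is how little machinery is
needed for cuts.

\paragraph{Our Results:}
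We give a one pass algorithm that stores
$O(n(d\log n+\log m)\log\frac mn/\epsilon^2)$ edges and preserves every cut
within $1\pm\epsilon$, with probability $1-O(1/n^d)$. This is the guarantee
of~\cite{AG09}. Its proof, in Sections~\ref{sec:correct} and~\ref{sec:space},
takes under two pages and invokes nothing beyond Markov's inequality. The main
theorem of~\cite{AG09} is stated for one particular algorithm, so in
Section~\ref{sec:strong} we also derive that exact statement from our main
lemma. The only outside result needed there is the tree packing theorem of
Tutte and Nash-Williams.

\section{Background and Notation}

The input $G$ is a loopless multigraph on a set $V$ of $n\ge2$ vertices. Its
$m$ edges have unit weight and arrive in an arbitrary order. We assume
$m\ge 2n$, since otherwise $G$ can be stored. Fix $0<\epsilon\le1$ and $d>0$,
and put
\[
L=\ln(mn^{d+1}).
\]
A cut $C$ is a partition of the vertices into two nonempty sides. We write
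$e\in C$ if $e$ crosses it, and $H(C)$ for the total weight of the edges of $H$
that cross it. The notation $H\in(1\pm\epsilon)G$ means that
$|H(C)-G(C)|\le\epsilon G(C)$ for all $C$. Summing over the single-vertex cuts
shows that such an $H$ has total weight at most $2m$.

\begin{definition}[\cite{BK96}]
The \textbf{strong connectivity} of $e$ in a weighted graph $H$ is the largest
minimum cut value of an induced subgraph $H[W]$, over all $W\subseteq V$
containing both endpoints of $e$.
\end{definition}

Algorithm~\ref{alg:ag} is the algorithm of Ahn and Guha. Its parameter is
$\rho_0=32((4+d)\ln n+\ln m)(1+\epsilon)/\epsilon^2$.

\medskip
\begin{algorithm}[H]
\caption{Sampling by strong connectivity~\cite{AG09}}\label{alg:ag}
$H\leftarrow(V,\emptyset)$\;
\ForEach{arriving edge $e$}{
  $c_e\leftarrow$ the strong connectivity of $e$ in the current $H$\;
  $p_e\leftarrow 1/\max\{1,c_e/\rho_0\}$\;
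  with probability $p_e$, insert $e$ into $H$ with weight $1/p_e$\;
}
\end{algorithm}
\medskip

The following are Theorems 3.1 and 3.2 of~\cite{AG09}. We reprove them in
Section~\ref{sec:strong} and do not use them elsewhere.

\begin{theorem}\label{thm:agcorrect}
The output of Algorithm~\ref{alg:ag} satisfies $H\in(1\pm\epsilon)G$ with
probability $1-O(1/n^d)$.
\end{theorem}

\begin{theorem}\label{thm:agspace}
If the output of Algorithm~\ref{alg:ag} satisfies $H\in(1\pm\epsilon)G$, then
it has $O(n(d\log n+\log m)\log\frac mn/\epsilon^2)$ edges.
\end{theorem}

Both algorithms in this paper are \emph{sampling processes} in the following
sense. A quantity attached to an edge $e$ is \emph{predictable} if it is
determined by the coin tosses for earlier edges. Each edge has a predictable
probability $p_e\in(0,1]$. A fresh coin sets $X_e=1/p_e$ with probability
$p_e$, and $X_e=0$ otherwise. The output $H$ gives $e$ the weight $X_e$.

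\section{A Semi-Streaming Algorithm}\label{sec:alg}

Let $\rho=\lceil 18L/\epsilon^2\rceil$. We keep forests $T_1,\dots,T_m$ on $V$,
where $T_i$ has weight $w_i=2^{\lfloor(i-1)/\rho\rfloor}$. Thus the first
$\rho$ forests have weight $1$, the next $\rho$ have weight $2$, and so on.

\medskip
\begin{algorithm}[H]
\caption{Sampling by forests}\label{alg:forest}
start with every $T_i$ empty\;
\ForEach{arriving edge $e$}{
  find the first $i$ such that $T_i$ does not connect the endpoints of $e$\;
  with probability $p_e=1/w_i$, insert $e$ into $T_i$; otherwise discard $e$\;
}
output $H=\sum_i w_iT_i$\;
\end{algorithm}
\medskip

The index $i$ exists because fewer than $m$ forests are nonempty when $e$
arrives. Only the edges of $H$ and their indices are stored. No edge is ever
removed, so the final size of $H$ bounds the space throughout the pass.

\begin{theorem}\label{thm:correct}
The output of Algorithm~\ref{alg:forest} satisfies $H\in(1\pm\epsilon)G$ with
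probability at least $1-4/n^d$.
\end{theorem}

\begin{theorem}\label{thm:space}
If the output of Algorithm~\ref{alg:forest} satisfies $H\in(1\pm\epsilon)G$,
then it has at most
$n\rho(1+\log_2\frac mn)+2n=O(n(d\log n+\log m)\log\frac mn/\epsilon^2)$ edges.
\end{theorem}

Let us compare the argument with the one in~\cite{AG09}. The obstacle in both
is that there are exponentially many cuts. Ahn and Guha decompose each prefix
of the graph into strongly connected components, count the small cuts of each
component, and use induction over the stream to control the sampling
probabilities. We use the following observation instead. If a forest connects
the endpoints of $e$, then the forest edges that cross a cut determine whether
$e$ crosses it. There are at most $n^a$ ways to choose $a$ edges of a forest,
so the union bound costs an error of about $\log n$ for each forest edge in the
cut. The forests are the sparsifier itself, and so these costs add up to a
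small fraction of $H(C)$.

The ingredients have a history. Without the sampling, the $T_i$ are the forests
of Nagamochi and Ibaraki~\cite{NI92}, and for $n=2$ the algorithm is a version
of Morris's approximate counter~\cite{Morris78}. The closest algorithm is that
of Goel, Kapralov and Khanna~\cite{GKK10}. They feed a chain of connectivity
structures at geometrically decreasing rates, but draw the output separately
and appeal to~\cite{BK96}. Bundles of forests also underlie the dynamic
sparsifier of~\cite{ADKKP16}. The closest analysis is that of Fung, Hariharan,
Harvey and Panigrahi~\cite{FHHP19}. They sample offline by forest index and
charge the error to earlier forests, using a cut counting theorem proved by
splitting off and random contraction. Describing a cut by the tree edges it
crosses is due to Karger~\cite{Karger00}, and taking a union bound over
descriptions that can be decoded online is in the spirit of~\cite{ABDMNY21}.
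What we add is the use of one list of forests as both the sample and the index
set of the union bound, and the summation in Lemma~\ref{lem:main}.

\section{Proof of Theorem \ref{thm:correct}}\label{sec:correct}

The three lemmas of this section hold for any sampling process.

\subsection{Single Sum}

We start with a standard martingale form of the Chernoff bound
(compare~\cite{Freedman75}), and include its proof.

\begin{lemma}\label{lem:sum}
Let $b_e\in[0,p_e]$ be predictable, let $0<\theta\le1$, and let $s>0$. With
probability at least $1-2\exp(-s)$,
\[
\Bigl|\sum_e b_e(X_e-1)\Bigr|\le\theta\sum_e b_e+\frac s\theta .
\]
\end{lemma}

\begin{proof}
Let $\tau=\pm\theta$. Given the earlier coins, $b_eX_e$ lies in $[0,1]$ and has
mean $b_e$. Since $\exp(x)\le1+x+x^2$ for $|x|\le1$, the conditional
expectation of $\exp(\tau b_eX_e)$ is at most
$1+(\tau+\theta^2)b_e\le\exp((\tau+\theta^2)b_e)$. Taking expectations one edge
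at a time, from the last to the first, gives
\[
\E\exp\Bigl(\tau\sum_e b_e(X_e-1)-\theta^2\sum_e b_e\Bigr)\le1 .
\]
By Markov's inequality, for each sign of $\tau$ the exponent exceeds $s$ with
probability at most $\exp(-s)$.
\end{proof}

\subsection{Single Forest}

Suppose the process is accompanied by forests $T_1,\dots,T_m$ on $V$ with fixed
weights $w_i>0$. The forests may gain edges but never lose them, and their
state when an edge arrives is predictable. Let $\ell_e$ be the total weight of
the forests that connect the endpoints of $e$ when it arrives. Fix
$0<\theta\le1$, put $r=L/\theta^2$, and call $e$ \emph{covered} if
$p_e\ell_e\ge r$. Let $E_i$ be the set of covered edges whose endpoints are
connected in $T_i$ when they arrive. In the expression $|T_i\cap C|$ we mean
the final forest.

\begin{lemma}\label{lem:forest}
Fix $i$. With probability at least $1-4/(mn^d)$, every cut $C$ satisfies
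\begin{equation}\label{eq:forest}
\Bigl|\sum_{e\in E_i\cap C}\frac{X_e-1}{\ell_e}\Bigr|
\le\theta\sum_{e\in E_i\cap C}\frac1{\ell_e}+\theta\,|T_i\cap C| .
\end{equation}
\end{lemma}

\begin{proof}
Number the edges of $T_i$ by $1,2,\dots$ in order of insertion. For
$A\subseteq\{1,\dots,n-1\}$, let $E_{i,A}$ consist of those $e\in E_i$ for
which the path in $T_i$ between the endpoints of $e$ has an odd number of edges
with numbers in $A$. This path is present when $e$ arrives, so membership in
$E_{i,A}$ is predictable.

For each nonempty $A$, apply Lemma~\ref{lem:sum} with $s=L|A|$, taking
$b_e=r/\ell_e\le p_e$ on $E_{i,A}$ and $b_e=0$ elsewhere. After division by $r$
it reads
\begin{equation}\label{eq:A}
\Bigl|\sum_{e\in E_{i,A}}\frac{X_e-1}{\ell_e}\Bigr|
\le\theta\sum_{e\in E_{i,A}}\frac1{\ell_e}+\theta|A| .
\end{equation}
For $A=\emptyset$ both sides are zero. The probability that (\ref{eq:A}) fails
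for some $A$ is therefore at most
\[
\sum_{a\ge1}n^a\cdot2\exp(-La)=2\sum_{a\ge1}(mn^d)^{-a}\le\frac4{mn^d}.
\]

Suppose that (\ref{eq:A}) holds for all $A$. Given a cut $C$, let $A$ be the
set of numbers of the edges in $T_i\cap C$. A path crosses $C$ an odd number of
times exactly when its ends lie on opposite sides. Hence $E_{i,A}=E_i\cap C$,
and (\ref{eq:A}) is (\ref{eq:forest}).
\end{proof}

\subsection{Error Bound for $H$}

\begin{lemma}\label{lem:main}
With probability at least $1-4/n^d$ the following holds. If every edge with
$p_e<1$ is covered, then every cut $C$ satisfies
\[
|H(C)-G(C)|\le\theta\,G(C)+\theta\sum_i w_i|T_i\cap C| .
\]
\end{lemma}

\begin{proof}
With the stated probability, (\ref{eq:forest}) holds for all $i$ and $C$.
Multiply it by $w_i$ and sum over $i$. A covered edge has
$\sum_{i:\,e\in E_i}w_i=\ell_e$, so the denominators cancel, and the triangle
inequality gives
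\[
\Bigl|\sum_{e\in C\text{ covered}}(X_e-1)\Bigr|
\le\theta\,G(C)+\theta\sum_i w_i|T_i\cap C| .
\]
Every other edge has $p_e=1$, and so $X_e-1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:correct}]
Use the forests of Algorithm~\ref{alg:forest} and take $\theta=\epsilon/3$, so
that $r\le\rho/2$. Suppose that $e$ is offered to $T_i$ and $p_e=1/w_i<1$. Then
$i>\rho$. Each of $T_{i-\rho},\dots,T_{i-1}$ connects the endpoints of $e$ and
has weight at least $w_i/2$. Thus $p_e\ell_e\ge\rho/2$, and $e$ is covered.
Since $\sum_iw_i|T_i\cap C|=H(C)$, Lemma~\ref{lem:main} gives
\[
|H(C)-G(C)|\le\frac\epsilon3\bigl(G(C)+H(C)\bigr)
\]
for every cut. As $\epsilon\le1$, this implies $H(C)\le2G(C)$, and so the right
side is at most $\epsilon G(C)$.
\end{proof}

\section{Proof of Theorem \ref{thm:space}}\label{sec:space}

\begin{proof}[Proof of Theorem \ref{thm:space}]
At most $\rho(1+\log_2\frac mn)$ forests have weight at most $m/n$, and each
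has fewer than $n$ edges. Since $H$ has total weight at most $2m$, it has at
most $2n$ edges of weight greater than $m/n$.
\end{proof}

This completes the proof of the one pass sparsification theorem.

\section{Sampling by Strong Connectivity}\label{sec:strong}

We now turn to Algorithm~\ref{alg:ag}. It keeps no forests, so we supply them
in the analysis, using the following classical fact.

\begin{theorem}[Tutte~\cite{Tutte61}, Nash-Williams~\cite{NW61}]\label{thm:pack}
Every $2i$-edge-connected multigraph contains $i$ edge-disjoint spanning trees.
\end{theorem}

Split $V$ in two along a minimum cut of $G$. Continue to split each resulting
set along a minimum cut of the subgraph it induces, until only single vertices
remain. Call the $n-1$ sets that get split \emph{pieces}, and let $D_U$ be the
set of edges cut when the piece $U$ is split. An edge $e$ lies in exactly one
$D_U$, namely for the smallest piece $U$ containing both its endpoints. Define
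\[
k_U=\max\{|D_{U'}| : U'\supseteq U\text{ is a piece}\},
\qquad k_e=k_U\quad\text{for }e\in D_U .
\]
These numbers depend only on $G$.

\subsection{The Forests}

\begin{lemma}\label{lem:pack}
$G$ contains edge-disjoint forests $T_1,\dots,T_m$ such that $T_i$ connects the
endpoints of every edge with $k_e\ge2i$.
\end{lemma}

\begin{proof}
Call a piece an $i$-block if it is maximal among the pieces with $|D_U|\ge2i$.
The $i$-blocks are disjoint and induce $2i$-edge-connected graphs. Every
$(i+1)$-block, and every edge with $k_e\ge2i$, lies inside an $i$-block.

Start with empty forests and let $i=m,m-1,\dots,1$. Inside each $i$-block,
contract the $(i+1)$-blocks. The result is a single vertex or is
$2i$-edge-connected, so it has $i$ edge-disjoint spanning trees. Add one of
them to each of $T_1,\dots,T_i$. These edges are unused, because earlier steps
took edges only from inside $(i+1)$-blocks. By induction, after this step each
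of $T_1,\dots,T_i$ consists of one spanning tree of every $i$-block.
\end{proof}

\subsection{Error Bound for $H$}

We need an upper bound on $c_e$. Ahn and Guha read such a bound off the
relation $H\in(1\pm\epsilon)G$ for earlier prefixes. That relation does not
directly control the cuts of induced subgraphs, so we argue from
Lemma~\ref{lem:sum}. Note that $\rho_0\ge32L/\epsilon^2$.

\begin{lemma}\label{lem:regular}
With probability at least $1-2/n^d$, every edge has $c_e\le2k_e$.
\end{lemma}

\begin{proof}
Call $e$ \emph{regular} if $c_e\le2k_e$. This property is predictable. For each
piece $U$ with $D_U\neq\emptyset$, apply Lemma~\ref{lem:sum} with $\theta=1/2$
and $s=L$. Take $b_e=\rho_0/(2k_U)\le p_e$ on the regular edges of $D_U$ that
have $p_e<1$, and $b_e=0$ elsewhere. Edges with $p_e=1$ have $X_e=1$. So with
probability at least $1-2n\exp(-L)\ge1-2/n^d$, every piece $U$ satisfies
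\begin{equation}\label{eq:piece}
\sum_{e\in D_U\text{ regular}}X_e
\le\frac32|D_U|+\frac{4L}{\rho_0}\,k_U\le2k_U .
\end{equation}

Assume this, and suppose that all edges before $e$ are regular. Let $W$ contain
both endpoints of $e$, and let $U$ be the smallest piece containing $W$. The
split of $U$ divides $W$, and by (\ref{eq:piece}) it gives a cut of the current
$H[W]$ of value at most $2k_U$. The smallest piece containing the endpoints of
$e$ lies inside $U$, so $k_U\le k_e$. As $W$ was arbitrary, $e$ is regular. The
lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:agcorrect}]
Use the forests of Lemma~\ref{lem:pack}, each with weight $1$ and with all of
its edges inserted before the stream begins. Then
$\ell_e\ge\lfloor k_e/2\rfloor$. Take $\theta=\epsilon/2$, so that
$r\le\rho_0/8$. With probability at least $1-6/n^d$ the conclusions of
Lemmas~\ref{lem:main} and~\ref{lem:regular} both hold. If $p_e<1$, then
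$2k_e\ge c_e>\rho_0$. In particular $k_e\ge2$, and
\[
p_e\ell_e\ge\frac{\rho_0}{2k_e}\cdot\frac{k_e}3\ge r ,
\]
so $e$ is covered. The forests are edge-disjoint subgraphs of $G$, and hence
$\sum_i|T_i\cap C|\le G(C)$. Therefore
$|H(C)-G(C)|\le2\theta G(C)=\epsilon G(C)$ for every cut.
\end{proof}

\subsection{Number of Edges}

The count below is essentially the one in~\cite{AG09}. We include it for
completeness.

\begin{proof}[Proof of Theorem \ref{thm:agspace}]
Fix an integer $j\ge0$, put $k=2^j\rho_0$, and let $H'$ consist of the edges of
$H$ of weight at most $2^j$. These edges have $c_e\le k$. We claim that $H'[W]$
has a cut of value at most $2k$ whenever $|W|\ge2$. This is clear if it has no
edges. Otherwise let $e$ be its last edge. When $e$ arrived, $H[W]$ contained
all other edges of $H'[W]$ and had a cut of value at most $c_e\le k$. The edge
$e$ adds at most $2^j\le k$ to this cut, which proves the claim.

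Splitting $n-1$ times along such cuts removes every edge, so $H'$ has total
weight at most $2kn$. Hence at most $4n\rho_0$ edges of $H$ have weight in
$(2^{j-1},2^j]$. Sum this over $0\le j\le\lceil\log_2\frac mn\rceil$. As
before, at most $2n$ edges have weight greater than $m/n$. The total is
$O(n\rho_0\log\frac mn)$.
\end{proof}

\section{Conclusion and Open Problems}

One pass cut sparsification with the bound of Ahn and Guha follows from a
scalar Chernoff bound and a parity argument on forests. The proofs in
Sections~\ref{sec:correct} and~\ref{sec:space} never use that the stream is
fixed in advance. Theorems~\ref{thm:correct} and~\ref{thm:space} therefore
remain true when an adversary chooses each of the $m$ edges after seeing all
earlier coin tosses.

Section~\ref{sec:strong} does need a fixed stream, because its forests are
built from $G$. We leave open whether suitable forests can be built online for
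Algorithm~\ref{alg:ag}. It would also be interesting to find an equally
elementary proof for spectral sparsification.

\end{document}
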